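# Uniqueness of Heisenberg exchange parameters determined from the high-temperature susceptibility expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, for any number of spins and any spin quantum number $s\ge 3/2$, the high-temperature expansion of the zero-field susceptibility determines a generic Heisenberg coupling matrix up to a relabeling of the sites. For the same $s$, no continuous family of coupling matrices has a constant energy spectrum. The proofs rest on a congruence: modulo a suitable prime, the two-magnon energies are the exchange parameters themselves. For $s=1$ and $s=1/2$ the susceptibility generically leaves only finitely many possibilities, except for three, four or five spins $1/2$.

## I. Introduction and summary

The exchange parameters of a magnetic molecule are usually obtained by fitting a Heisenberg model to its susceptibility. A molecule with $N$ magnetic ions has $M=N(N-1)/2$ possible couplings, whereas the measurement yields a single function of temperature with no spatial resolution. It is therefore necessary to know whether this function determines the couplings at all.

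Schmidt, Schnack and Luban [1] calculated three terms of the high-temperature expansion for arbitrary couplings and used them to recover two exchange parameters on a prescribed graph. The general expansion was later carried to eighth [2] and tenth order [3]. A fixed number of coefficients can, however, only fix a bounded number of parameters.

The work closest to ours is that of Schmidt and Luban [4]. They exhibited continuous isospectral families for small systems with $s=1/2$ and excluded them for the triangle with $s>1/2$. By counting eigenvalues they argued heuristically that such families should occur only for $s=1/2$ and $N=3,4,5$. For general local Hamiltonians, Cotler, Penington and Ranard [5] proved generic uniqueness from the spectrum under the hypothesis that a suitable example exists at the given system size. Other reconstruction theorems use richer data, such as the driven dynamics of spins with distinct gyromagnetic ratios [6] or the dynamical structure factor [7].

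Here we prove the following for all $N\ge3$. "Generic" means outside the zero set of a non-zero polynomial. The competing coupling matrix has the same $N$ and $s$ and is otherwise arbitrary.

**Result 1.** For $s\ge3/2$, the zero-field susceptibility determines a generic coupling matrix up to a permutation of the sites.

**Result 2.** For $s\ge3/2$, every connected system whose non-zero couplings have a common sign shares its susceptibility with only finitely many coupling matrices.

**Result 3.** For $s\ge3/2$, every system shares its energy spectrum with only finitely many coupling matrices.

**Result 4.** For $s\ge3/2$, any connected graph and generic couplings on its edges, the magnetization as a function of temperature and field determines both the graph and the couplings up to a permutation of the sites.

**Result 5.** For $s=1$, and for $s=1/2$ with $N\ge6$, a generic system shares its susceptibility with only finitely many coupling matrices.

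Result 3 proves the expectation of Ref. [4] for $s\ge3/2$, and Result 5 proves its generic form for the remaining spins. All statements concern exact data. We do not address experimental noise or the cost of solving for the couplings.

Section II fixes the notation and Sec. III derives the congruences. They are used in Sec. IV to pass from the spectrum to the couplings, while Sec. V passes from the susceptibility to the spectrum. The two smallest spins are treated in Sec. VI. Applications follow in Sec. VII and open points in Sec. VIII.

## II. Definitions

We consider

$$H(J)=\sum_{\mu<\nu}J_{\mu\nu}\,\vec s_\mu\cdot\vec s_\nu ,\qquad \hat\chi(\beta)=\beta\,\frac{\operatorname{Tr}\{(S^z)^2e^{-\beta H}\}}{\operatorname{Tr}\{e^{-\beta H}\}}=\sum_{n\ge1}c_n(J)\beta^n . \tag{1}$$

Pairs of sites are denoted by $e$. The pairs with $J_e\neq0$ form the coupling graph. The $c_n$ are homogeneous polynomials with rational coefficients. With $X=s(s+1)$, $d_\mu=\sum_{\nu\ne\mu}J_{\mu\nu}$ and $t_n=\operatorname{Tr}H^n$, Ref. [1] gives

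$$c_2=-\tfrac29X^2\sum_eJ_e,\qquad c_3=\tfrac1{27}X^3\Big(\sum_\mu d_\mu^2-2\sum_eJ_e^2\Big)-\tfrac1{18}X^2\sum_eJ_e^2, \tag{2}$$

$$\frac{t_2}{t_0}=\tfrac13X^2\sum_eJ_e^2,\qquad \frac{t_3}{t_0}=-\tfrac16X^2\sum_eJ_e^3+\tfrac23X^3\sum_{\mu<\nu<\kappa}J_{\mu\nu}J_{\mu\kappa}J_{\nu\kappa}. \tag{3}$$

Let $P_k(x;J)$ be the characteristic polynomial of $H$ on the subspace $S^z=Ns-k$. A multiplet of total spin $S=Ns-k$ is called a $k$-magnon multiplet. The only one with $k=0$ is the ferromagnetic multiplet, with energy $E_F=s^2\sum_eJ_e$. For $1\le k\le Ns$ the $k$-magnon energies are the roots of $P_k/P_{k-1}$.

The sum of the $k$-magnon energies is linear in $J$ and invariant under permutations. It is therefore a fixed multiple of $\sum_eJ_e$. We call this the *sum rule*.

As in Ref. [4], two systems are *completely isospectral* if all their $P_k$ agree. The magnetization as a function of temperature and field determines the ratios of the partition functions of the $S^z$ subspaces. Since $c_2$ fixes $E_F$, it determines every $P_k$.

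In the proofs we admit complex $J$ and count energies with algebraic multiplicity. By Hilbert's basis theorem there is an order $n_0(N,s)$ such that agreement of the $c_n$ up to $n_0$ implies agreement of all of them.

The exceptional sets below are thus obtained from finitely many polynomial equations over $\mathbb Q$ by Boolean operations and projections. By Chevalley's theorem, such a subset of $\mathbb C^r$ either lies in a hypersurface defined over $\mathbb Q$ or contains the complement of one. This gives the following criterion.

**(G)** Such a set lies in a hypersurface if it misses a point with algebraically independent coordinates, or if it misses a non-empty open subset of $\mathbb R^r$.

## III. Congruence formulae

Let $s\ge3/2$, and let $p$ be a prime dividing the numerator of $s$ in lowest terms. For $s=3/2,\,2,\,5/2$ we have $p=3,\,2,\,5$. No such prime exists for $s=1/2$ or $s=1$.

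For each spin we use a non-normalized basis $|m\rangle$, $m=0,\dots,2s$, of Dyson–Maleev type:

$$s^z|m\rangle=(s-m)|m\rangle,\qquad s^+|m\rangle=|m-1\rangle,\qquad s^-|m\rangle=2r(m)|m+1\rangle .$$

Here $r(m)=\frac12(m+1)(2s-m)$, and vectors outside the range are zero. If $\mathbf 1_\mu$ is the unit vector at site $\mu$, then

$$H|\mathbf m\rangle=\sum_{\mu<\nu}J_{\mu\nu}(s-m_\mu)(s-m_\nu)|\mathbf m\rangle+\sum_{\mu\ne\nu}J_{\mu\nu}\,r(m_\mu)\,|\mathbf m+\mathbf 1_\mu-\mathbf 1_\nu\rangle . \tag{4}$$

For integer $s$ all numerical coefficients are integers. For half-integer $s$ their denominators are powers of $2$, and $p$ is odd. Hence (4) can be reduced modulo $p$, with the $J_e$ regarded as indeterminates.

The amplitude for a magnon to hop onto an empty site contains the factor $r(0)=s\equiv0$. Modulo $p$, the set $T=\{\mu:m_\mu>0\}$ of occupied sites can therefore only shrink. The reduced matrix is block triangular, and

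$$P_k(x;J)\equiv\prod_{|T|\le k}P_{k,T}(x;J)\pmod p, \tag{5}$$

where $P_{k,T}$ involves only the $J_e$ with $e\subset T$. We need three kinds of blocks.

* If $|T|=1$, the block is zero.
* If $|T|=k$, every site of $T$ is singly occupied. The block is the number $\sigma_T=\sum_{e\subset T}J_e$.
* If $k=3$ and $T=e$ is a pair, the occupations are $(2,1)$ and $(1,2)$. Since $r(1)\equiv-1$, the block is $J_e\begin{pmatrix}2&-1\\-1&2\end{pmatrix}$.

Consequently

$$P_2\equiv x^N\prod_e(x-J_e), \tag{6}$$

$$P_3\equiv x^N\prod_e(x-J_e)(x-3J_e)\prod_{|T|=3}(x-\sigma_T). \tag{7}$$

To insert numbers into these identities we use a standard fact [8]: a non-archimedean absolute value extends to any larger field. From now until the end of Sec. IV, $|\cdot|$ applied to a number denotes an extension of the $p$-adic absolute value to $\mathbb C$.

Let $\mathcal O=\{z:|z|\le1\}$, and let a bar denote reduction to the residue field $\mathcal O/\{z:|z|<1\}$, which has characteristic $p$. For $J\in\mathcal O^M$, Eqs. (5)–(7) hold in this field with $\bar J$ in place of $J$.

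Given finitely many algebraically independent numbers, we can arrange that they lie in $\mathcal O$ and have residues algebraically independent over $\mathbb F_p$. It suffices to start from the Gauss norm on the field they generate.

## IV. Exchange parameters from the spectrum

### A. Two magnons

Let $f_j(J)$ be the coefficient of $x^{N+M-j}$ in $P_2$. It is homogeneous of degree $j$. For $j\le M$ it reduces, by (6), to the $j$-th elementary symmetric polynomial of the $J_e$, up to sign.

Suppose that $f_1,\dots,f_M$ vanish at some complex $J\ne0$. After division by an entry of largest absolute value we have $J\in\mathcal O^M$ and $\bar J\ne0$. But all elementary symmetric polynomials of the $\bar J_e$ vanish, which forces $\bar J=0$. Hence the only common zero is $J=0$.

For any given $J$, the system

$$f_j(J')=f_j(J),\qquad j=1,\dots,M,$$

therefore has no solutions at infinity. A projective variety of positive dimension meets every hyperplane, so the solution set is finite. By Bézout's theorem it has at most $M!$ points. This last step is familiar from Friedland's treatment of the additive inverse eigenvalue problem [9].

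A given energy spectrum allows only finitely many $P_2$, because $P_2$ is a monic divisor of the full characteristic polynomial. **This proves Result 3.**

### B. Three magnons

Let $G$ be a connected graph on the $N$ sites. Let $J$ vanish off $G$ and have algebraically independent entries on $G$. Choose the absolute value so that their residues are algebraically independent. Let $J'\in\mathbb C^M$ be completely isospectral to $J$.

First, $J'\in\mathcal O^M$. Otherwise let $\lambda$ be an entry of $J'$ of largest absolute value, so that $|\lambda|>1$. Then $f_j(J'/\lambda)=\lambda^{-j}f_j(J)$ reduces to zero for all $j\ge1$, although $J'/\lambda$ does not. This contradicts (6).

By (6), $\bar J$ and $\bar J'$ have the same entries with the same multiplicities. Matching the non-zero entries defines a bijection $\phi$ from the edges of $G$ to those of the graph $G'$ of $\bar J'$.

By (7), the two lists of sums $\bar\sigma_T$ over triples also agree. Because the non-zero $\bar J_e$ are linearly independent over $\mathbb F_p$, each sum identifies the edges occurring in it. Thus a set of edges lies within a triple of sites if and only if its image under $\phi$ does. In particular, $\phi$ and $\phi^{-1}$ preserve adjacency and triangles.

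We conclude as in Whitney's line-graph theorem [10]. A set of pairwise adjacent edges is a star or a triangle, so $\phi$ and $\phi^{-1}$ preserve stars. Maximal stars with at least two edges correspond to vertices of degree at least two. Hence $\phi$ induces an incidence-preserving bijection between these vertices of $G$ and $G'$.

Every edge of $G$ has such an endpoint, since $G$ is connected and $N\ge3$. The remaining endpoints are leaves, which are matched through their unique edges. Thus $\phi$ comes from a permutation of the sites, and after relabeling $J'$ we have

$$\bar J'=\bar J. \tag{8}$$

### C. Higher magnon numbers

It remains to turn (8) into an equality. Let $T$ be a set of $k\ge2$ sites that induces a connected subgraph of $G$. We claim that $\bar\sigma_T$ is a simple root of $\bar P_k(x;\bar J)$.

Any other set $T'$ in (5) omits a site of $T$. It therefore fails to contain some edge $e$ of $G$ lying in $T$. The roots of its factor are algebraic over the field generated by the $\bar J_f$ with $f\subset T'$. The sum $\bar\sigma_T$ contains $\bar J_e$ and is transcendental over that field. This proves the claim.

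We thus have an identity in all $M$ indeterminates,

$$P_k\equiv(x-\sigma_T)\,R_T(x;J),\qquad\text{with}\qquad R_T(\bar\sigma_T;\bar J)\ne0 . \tag{9}$$

Suppose that $J'\ne J$. Write $J'-J=\lambda\zeta$, where $\lambda$ is an entry of $J'-J$ of largest absolute value. Then $|\lambda|<1$ by (8), while $\zeta\in\mathcal O^M$ and $\bar\zeta\neq0$. Expanding $P_k(x;J+\lambda\zeta)=P_k(x;J)$, dividing by $\lambda$ and reducing gives

$$\sum_e\bar\zeta_e\,\frac{\partial \bar P_k}{\partial J_e}(x;\bar J)=0 .$$

At $x=\bar\sigma_T$, Eq. (9) turns this into

$$\sum_{e\subset T}\bar\zeta_e=0, \tag{10}$$

where the sum includes the pairs that are not edges of $G$.

Given two sites $\mu,\nu$, take for $T$ a shortest path between them in $G$. Every other pair in $T$ is at a smaller distance. Induction on the distance in (10) gives $\bar\zeta_{\mu\nu}=0$ for all pairs, a contradiction. Hence $J'=J$.

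By (G), the couplings on $G$ that have a completely isospectral partner other than their permutations lie in a hypersurface. **This proves Result 4.**

## V. The spectrum from the susceptibility

Proposition 5 of Ref. [4] asserts that equal susceptibilities imply equal energy spectra. The argument in its arXiv version reads off successive low-temperature exponentials without accounting for those produced by the denominator in (1). We do not use that proposition. We also need the total spin of each level, which it does not provide.

### A. Couplings of one sign

Let $s$ be arbitrary, and let $J$ be real with a connected graph and all $J_e\le0$. The ferromagnetic multiplet is then the unique ground multiplet. Denote the gap above it by $\gamma>0$.

Let $J'\in\mathbb C^M$ have the same coefficients $c_n$ as $J$. By (2), the two systems have the same $\sum_eJ_e$. Put $\omega=E-E_F$ and define sums over multiplets,

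$$Z=\sum(2S+1)e^{-\beta\omega},\qquad Q=\sum w_k\,e^{-\beta\omega},$$

$$w_k=(2S+1)\big[Ns(Ns+1)-S(S+1)\big],\qquad S=Ns-k .$$

Here $w_0=0$ and $w_k>0$ for $k\ge1$. Primed quantities refer to $J'$. Since $3\hat\chi/\beta=Ns(Ns+1)-Q/Z$, we have

$$Q'Z=QZ'. \tag{11}$$

Exponentials with different complex $\omega$ are linearly independent, so coefficients in (11) can be compared. We order the exponents by real part first and by imaginary part second.

Let $\Gamma\subset[\gamma,\infty)$ be the set of non-empty finite sums of non-zero excitation energies of $J$, with repetitions allowed. We claim that every multiplet of $J'$ with $k\ge1$ has its excitation energy in $\Gamma$.

Otherwise let $\omega^*$ be the lowest exception. All coefficients are non-negative and $Z$ contains the exponent $0$, so $\omega^*$ occurs in $Q'Z$. By (11), $\omega^*=\omega+\omega'$, where $\omega\ge\gamma$ occurs in $Q$ and $\omega'$ occurs in $Z'$. Since $\omega'<\omega^*$, minimality gives $\omega'\in\Gamma\cup\{0\}$. Then $\omega^*\in\Gamma$, a contradiction.

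These excitation energies of $J'$ are therefore real and positive, and the sum rule bounds them from above. The set $\Gamma$ has only finitely many elements below any bound. So there are only finitely many possibilities for the spectrum of $J'$.

For $s\ge3/2$, Result 3 now leaves finitely many $J'$. The antiferromagnetic case follows by replacing $J,J'$ with $-J,-J'$. **This proves Result 2.**

### B. Generic couplings

We again allow any $s$. At the point where all $J_e=-1$, every $k$-magnon multiplet has $\omega=\frac12[Ns(Ns+1)-S(S+1)]$. This increases strictly with $k$.

For real $J$ nearby, let the $n_k$ excitation energies of the $k$-magnon multiplets have minimum $l_k$ and maximum $l_k+h_k$. There is a real neighborhood $U$ of this point in which all $J_e<0$ and

$$n_kh_k<\min(\gamma,\;l_{k+1}-l_k)\qquad(k\ge1). \tag{12}$$

For the largest $k$ we put $l_{k+1}=\infty$.

Let $J\in U$, and let $J'$ be as above. We show by induction on $k$ that their $k$-magnon energies agree. This is known for $k=0$. Assume it for all magnon numbers below $k$, so that those multiplets cancel from the differences in

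$$(Q'-Q)Z=Q(Z'-Z).$$

Let $\Omega\le l_k$ be the lowest excitation energy among the remaining multiplets of both systems. The right side has no exponent below $\Omega+\gamma$. As the lowest exponent of $Z$ is $0$, the same holds for $Q'-Q$. If $\Omega<l_k$, then $Q'-Q$ would have a positive coefficient at $\Omega$. Hence $\Omega=l_k$, and $Q'$ agrees with $Q$ below $l_k+\gamma$.

All $k$-magnon excitation energies of $J'$ are thus at least $l_k$. By the sum rule they all lie in the interval

$$I_k=[\,l_k,\;l_k+n_kh_k\,],$$

which by (12) lies below both $l_k+\gamma$ and $l_{k+1}$.

The remaining multiplets of $J$ in $I_k$ are exactly its $k$-magnon multiplets. Their total weight in $Q$ is $n_kw_k$. The $k$-magnon multiplets of $J'$ already supply this weight in $Q'$, so no other remaining multiplet of $J'$ lies in $I_k$. Comparing coefficients within $I_k$ completes the induction.

Applying (G) to $U$, we obtain the following statement.

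**(S)** For every $s$ and generic $J$, any $J'$ with the same susceptibility is completely isospectral to $J$.

Together with Sec. IV, applied to the complete graph, **this proves Result 1.**

## VI. The spins $s=1$ and $s=1/2$

For generic $J$, all multiplets have different energies $E_i$. To see this, take $J_{\mu\nu}=a_\nu$ for $\mu<\nu$. Up to a constant, $H$ is then an arbitrary linear combination of the operators $(\vec s_1+\dots+\vec s_\nu)^2$, whose joint eigenvalues distinguish the multiplets.

Let $\rho_N$ be the maximal rank of the map $J\mapsto(E_i)$ at real points with distinct $E_i$. If $\rho_N=M$, the polynomial map $J\mapsto(P_k)$ has generic rank $M$ and hence generically finite fibers. In view of (S), Result 5 follows once $\rho_N=M$ is established.

### A. Adding a spin

For $b\in\mathbb R^N$ put $\hat b_{\mu\nu}=b_\mu+b_\nu$, and let $\partial_b$ be the derivative with respect to $J$ in the direction $\hat b$. Couple a further spin to the sites $\mu$ with strengths $\eta b_\mu$.

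A multiplet with spin $S_i>0$ splits into at least two levels. By the Wigner–Eckart theorem their energies are

$$E_{i,S}=E_i+\tfrac12\eta\,g_i\,[S(S+1)-S_i(S_i+1)-X]+O(\eta^2),$$

$$S_i(S_i+1)\,g_i=\Big\langle\sum_\mu b_\mu\,\vec s_\mu\cdot\vec S\Big\rangle_i=X\sum_\mu b_\mu+\partial_bE_i .$$

In the second line $\vec S$ is the total spin of the original system, and the last equality is the Hellmann–Feynman theorem. The ferromagnetic multiplet has $g_i=\sum_\mu b_\mu/N$. For a singlet the expectation value vanishes.

The new energies are analytic in $(J,b,\eta)$. As $\eta\to0$, these energies and their splittings divided by $\eta$ determine all $E_i$ and $\partial_bE_i$ linearly. Since a non-zero minor stays non-zero for small $\eta$,

$$\rho_{N+1}\ \ge\ \operatorname{rank}\big[(J,b)\mapsto(E_i,\partial_bE_i)\big]. \tag{13}$$

The Jacobian on the right is block triangular, and $b\mapsto\hat b$ is injective for $N\ge3$. Thus $\rho_N=M$ implies $\rho_{N+1}=M+N$, which is again full rank. Only the initial cases remain.

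For $N=3$, Eqs. (2) and (3) determine the first two elementary symmetric polynomials of the three couplings. The third enters $t_3/t_0$ with coefficient $X^2(\frac23X-\frac12)$, which is non-zero for $s>1/2$. Hence $\rho_3=3$, in agreement with Ref. [4]. This settles $s=1$.

### B. Six spins $1/2$

By (13) it suffices to find 15 independent functions of $(E_i,\partial_bE_i)$ for five spins. Let

$$\tau_1=(1,1,-1,-1),\qquad\tau_2=(1,-1,1,-1),\qquad\tau_3=(1,-1,-1,1).$$

For $k,l\le4$ write

$$J_{kl}=1+\epsilon\Big[\kappa+\sum_ia_i\tau_{ik}\tau_{il}+\sum_ix_i(\tau_{ik}+\tau_{il})\Big],\qquad J_{k5}=\epsilon\Big[\theta+\sum_iy_i\tau_{ik}\Big],$$

with $a_1+a_2+a_3=0$. For $\epsilon\ne0$ the ten parameters are coordinates on the space of couplings. With $\vec C=\sum_{k\le4}\vec s_k$ and $\vec T_i=\sum_{k\le4}\tau_{ik}\vec s_k$,

$$H=\tfrac12(1+\epsilon\kappa)(\vec C^2-3)+\epsilon\,\theta\,\vec C\cdot\vec s_5+\epsilon\sum_i\Big(\tfrac12a_i\vec T_i^2+x_i\vec T_i\cdot\vec C+y_i\vec T_i\cdot\vec s_5\Big).$$

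For small $\epsilon$ the multiplets form groups labeled by $(C,S)$, whose effective Hamiltonians are analytic in all parameters [11]. We use $\vec T_1^2=2(\vec s_1+\vec s_2)^2+2(\vec s_3+\vec s_4)^2-\vec C^2$ and its analogues.

**$C=2$.** The two first-order shifts are $\frac32\kappa+\theta$ and $\frac32(\kappa-\theta)$. They give $\kappa$ and $\theta$.

**$C=1$.** Take the one-magnon states with amplitudes $\tau_j/2$ as a basis. Then $\vec T_i^2$ is diagonal with entries $2+4\delta_{ij}$. Let $Y(y)$ be the symmetric matrix with zero diagonal and $(Y_{23},Y_{13},Y_{12})=y$. Within these triplets, $\sum_iy_i\vec T_i$ acts as $-Y(y)\otimes\vec C$.

For $S=3/2$ and $S=1/2$, the traceless first-order Hamiltonians are therefore

$$2\operatorname{diag}(a)-Y(u),\qquad 2\operatorname{diag}(a)-Y(v),\qquad\text{with}\quad u=2x+\tfrac12y,\quad v=2x-y .$$

They give $2\|a\|^2+\|u\|^2$ and $2\|a\|^2+\|v\|^2$, as well as their determinants $D(u)$ and $D(v)$.

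**$C=0$.** Here $\vec T_i^2=8(1-\Pi_i)$, where the $\Pi_i$ project onto the three valence-bond states. They satisfy $\sum_i\Pi_i=3/2$ and $\operatorname{Tr}\Pi_i\Pi_j=1/4$ for $i\ne j$.

Only the $y$ term leads out of this group, and it leads to $C=1$ at unit gap. Between singlets, vector operators vanish. So do the $\vec T_i\cdot\vec T_j$ with $i\neq j$, because each is odd under some double transposition and these act trivially on the singlets. The second-order term is thus $-\frac14\epsilon^2\sum_iy_i^2\vec T_i^2$. The squared splitting of the two levels, divided by $24\epsilon^2$, is

$$\|a\|^2-\epsilon\sum_ia_iy_i^2+O(\epsilon^2). \tag{14}$$

By (2) and (3), the energies also determine the squared distance of $J$ from the subspace of all $\hat b$:

$$\sum_eJ_e^2-\tfrac13\sum_\mu d_\mu^2+\tfrac16\Big(\sum_eJ_e\Big)^2=\epsilon^2\Big(8\|a\|^2+\tfrac83\|y-x\|^2\Big).$$

Since $y-x=(2u-5v)/6$, this supplies $u\cdot v$.

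We now differentiate in the direction $\epsilon\hat b$, writing $b_k=b_0+\sum_i\xi_i\tau_{ik}$ for $k\le 4$. The rates of change of $(\kappa,\theta,a,u,v)$ are $(2b_0,\;b_0+b_5,\;0,\;\frac52\xi,\;\xi)$. The functions $\kappa,\theta$ and their derivatives account for the four variables $\kappa,\theta,b_0,b_5$.

We divide the derivative of (14) by $\epsilon$ and use $y=\frac23(u-v)$. In the limit $\epsilon\to0$ we then have eleven further functions of the eleven variables $(a,u,v,\xi)$:

$$\|a\|^2,\qquad\sum_ia_i(u_i-v_i)\xi_i, \tag{15}$$

$$\|u\|^2,\ \ \|v\|^2,\ \ u\cdot v,\ \ D(u),\ \ D(v),\ \ \xi\cdot u,\ \ \xi\cdot v,\ \ \xi\cdot\nabla D(u),\ \ \xi\cdot\nabla D(v). \tag{16}$$

We evaluate their Jacobian at

$$u=(1,1,0),\qquad v=(0,1,2),\qquad\xi=(0,0,1),\qquad a=\delta\,(1,-1,0).$$

Divide the first row by $2\delta$ and let $\delta\to0$. The rows (15) become $da_1-da_2$ and $-2\,da_3$, so a kernel vector has $\dot a=0$.

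At $a=0$ we have $D(u)=-2u_1u_2u_3$. Put $u^*=(u_2u_3,u_1u_3,u_1u_2)$, and define $v^*$ likewise. The first five functions in (16) force

$$\dot u=t\,(2,-2,0),\qquad\dot v=t\,(0,2,-1)$$

for some $t$. It follows that $\dot u^*=0$ and $\dot v^*=t\,(3,0,0)$.

The vector $u-v+2u^*-\frac12v^*$ vanishes at our point. Its scalar product with $\xi$ is a combination of the last four functions, and its derivative equals $t$. Hence $t=0$. Finally, $\dot\xi$ is orthogonal to $u$, $u^*$ and $v^*$, which span $\mathbb R^3$.

The kernel is trivial. The rank is therefore 15 for small $\delta\neq0$ and sufficiently small $\epsilon\neq0$, and also at nearby points with distinct energies. Thus $\rho_6=15$, and **Result 5 is proved.**

The exceptions are those identified in Ref. [4]. For $N=3,4,5$ spins $1/2$ there are $3,6,10$ multiplets. The sum rule leaves at most $2,4,8$ independent energies for $3,6,10$ couplings, so a generic system lies on a continuous family with constant susceptibility.

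## VII. Applications

### A. Arrays of spins $5/2$

The congruence (6) can be seen directly in the triangle with $J_{12}=a$ and $J_{13}=J_{23}=b$. Relative to $E_F=\frac{25}4(a+2b)$, the one-magnon energies are $-\frac{15}2b$ and $-5a-\frac52b$. All three expressions vanish modulo $5$. The two-magnon excitation energies are

$$-14b,\qquad-5a-9b,\qquad-9a-5b,$$

and these reduce to the couplings $b,\,b,\,a$.

Result 2 covers both six-membered rings studied in Ref. [1], where two parameters were fitted on a known graph. Their susceptibilities in fact leave only finitely many choices for all 15 couplings. The same holds for the 435 possible couplings of any connected antiferromagnetic model of $\{\mathrm{Mo}_{72}\mathrm{Fe}_{30}\}$.

### B. Finitely many temperatures

The following dimension argument is of the kind introduced by Sontag [12]. Fix $s\ge3/2$, a generic $J$ and an open interval $I$ of inverse temperatures. If a real $J'$ is not a permutation of $J$, then by Result 1 the difference of the two susceptibilities is a non-zero analytic function on $I$. It has at most countably many zeros.

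Consider the real-analytic set of all $(J',\beta_0,\dots,\beta_M)$ for which $J'$ is not a permutation of $J$ and the susceptibilities agree at every $\beta_j\in I$. It is a countable union of analytic manifolds. Its projection to $J'$ has countable fibers, so these manifolds have dimension at most $M$. Their projection to $I^{M+1}$ has measure zero.

Hence the susceptibility at almost any $M+1$ temperatures, taken from an arbitrarily high range, determines $J$ up to relabeling.

### C. Arrays containing a spin-$1/2$ triangle

Results 2 and 3 fail for $s=1/2$ at every $N\ge3$. Let three of the spins couple to all others only through their total spin. Vary their three mutual couplings while keeping the sum and the sum of squares fixed.

The triangle stays completely isospectral [4], so its Hamiltonian changes by conjugation with a unitary operator that commutes with its total spin. The whole system then stays completely isospectral as well. For $s=1/2$, the word "generic" in Result 5 therefore cannot be omitted.

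## VIII. Summary

For $s\ge3/2$, the zero-field susceptibility of a generic Heisenberg system determines its entire coupling matrix up to relabeling, and continuous isospectral families do not exist. For every $s$, the generic ambiguity is finite, except for three, four or five spins $1/2$.

We have not proved generic uniqueness, as opposed to finiteness, for $s\le1$, nor Results 2 and 3 for $s=1$. On sparse graphs our uniqueness result uses the field dependence of the magnetization. The argument also gives no practical bound on the expansion order $n_0$ or on the sensitivity to noise.
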